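\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,indentfirst}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\law}{\overset{\mathcal L}{\rightarrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\title{On the largest eigenvalue of sample covariance matrices with i.i.d.\ entries when $n$ and $p\to\infty$ at arbitrary rates}
\author{Claude}
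\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n\times p$ matrix whose entries are independent copies of a real random variable $x$ with mean $0$ and variance $1$, and let $l_1$ be the largest eigenvalue of $X^TX$. For Gaussian $x$, \citet{nek} proved that $l_1$ has Tracy-Widom fluctuations as soon as $\min(n,p)\to\infty$.

We show that this statement is true for $x$ if and only if $\E x^4<\infty$. No symmetry of $x$ and no relation between $n$ and $p$ are assumed, and the result covers the joint law of any fixed number of largest eigenvalues.

We also treat laws with infinite fourth moment. The condition $t^4\P(|x|>t)\to0$ is known to be necessary and sufficient when $n$ and $p$ are proportional. Under this condition, the Tracy-Widom limit holds along a given sequence of dimensions if and only if $\E(x^4;x^4\le np)=o(\min(n,p)^{1/3})$. In particular the condition remains sufficient exactly as long as $\log\max(n,p)=O(\min(n,p)^{1/3})$.
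\end{abstract}

\section{Introduction}

In principal component analysis, one decides whether a leading component is more than noise by comparing its variance with what pure noise would produce. The data matrices to which this is applied are often far from square, and their entries are seldom Gaussian. It is therefore useful to know for which shapes and which noise distributions the usual reference law is correct.

Let $X$ be an $n\times p$ matrix whose entries are i.i.d.\ copies of a real random variable $x$, with $\E x=0$ and $\E x^2=1$. Let $l_1\ge l_2\ge\dots$ be the eigenvalues of $X^TX$, and put
\[
\mu_{np}=(\sqrt n+\sqrt p)^2\;,\qquad
\sigma_{np}=(\sqrt n+\sqrt p)\left(\frac1{\sqrt n}+\frac1{\sqrt p}\right)^{1/3}\;.
\]
Let $\fa_1>\fa_2>\dots$ be the limiting points at the edge of the real Gaussian ensembles, so that $\fa_1$ has the Tracy-Widom law $W_1$ (see \textbf{A0}). We say that (TW) holds along a sequence of dimensions if, for every fixed $J$,
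\begin{equation}\tag{TW}
\left(\frac{l_j-\mu_{np}}{\sigma_{np}}\right)_{j\le J}\law(\fa_j)_{j\le J}\;.
\end{equation}
The Gaussian case was settled by \citet{imj} and \citet{sosh} when $n/p$ has a limit in $(0,\infty)$, and by \citet{nek} when the limit is $0$ or $\infty$.

\begin{theorem}[Johnstone, Soshnikov, El Karoui]\label{ThG}
If $x$ is Gaussian, (TW) holds whenever $\min(n,p)\to\infty$.
\end{theorem}

Later work has relaxed the Gaussian assumption in two directions. In the first, the shape is general and many moments are needed. \citet{peche} allows every ratio, for symmetric sub-Gaussian entries; see also \citet{fs}. \citet{bkyy} remove the symmetry, but require $\log n\asymp\log p$ and a large, unspecified number of moments.

In the second direction, $n$ and $p$ are proportional. Following \citet{wang} and \citet{py}, and the work of \citet{ly} on Wigner matrices, \citet{dy} proved that the Tracy-Widom limit holds in this regime if and only if
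\begin{equation}\tag{T}
\lim_{t\to\infty}t^4\,\P(|x|>t)=0\;.
\end{equation}
The recent extension to dependent coordinates by \citet{cl} also concerns proportional dimensions. For a diverging ratio and only four moments, the result we know of is the first-order limit of $l_1$, due to \citet{cp}.

Our main result identifies all the laws for which Theorem~\ref{ThG} is true.

\begin{theorem}\label{ThMain}
If $\E x^4<\infty$, (TW) holds whenever $\min(n,p)\to\infty$.

If $\E x^4=\infty$, there is a sequence with $\min(n,p)\to\infty$ along which $(l_1-\mu_{np})/\sigma_{np}$ is not tight.
\end{theorem}

Condition (T) is strictly weaker than $\E x^4<\infty$, so the criterion of \citet{dy} must break down at some aspect ratio. The next theorem locates the breakdown. Define
\[
\theta_{np}=\frac{\E(x^4;\,x^4\le np)}{\min(n,p)^{1/3}}\;.
\]

\begin{theorem}\label{ThShift}
Assume (T), and consider any sequence with $\min(n,p)\to\infty$.
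\begin{enumerate}
\item[(i)] If $\theta_{np}$ is bounded, then for every fixed $J$,
\[
\left(\frac{l_j-\mu_{np}}{\sigma_{np}}-\theta_{np}\right)_{j\le J}\law(\fa_j)_{j\le J}\;.
\]
\item[(ii)] If $\theta_{np}\to\infty$, then $\liminf\P(l_1>\mu_{np}+t\sigma_{np})\ge1/2$ for every real $t$.
\end{enumerate}
Consequently, (TW) holds along the sequence if and only if $\theta_{np}\to0$.
\end{theorem}

Condition (T) is itself necessary, well beyond the proportional regime. Since transposing $X$ does not change its nonzero singular values, we state this for $p\le n$.

\begin{theorem}\label{ThNec}
Let $p_k\le n_k$ and $p_k\to\infty$, with $n_{k+1}=O(n_k)$, $p_{k+1}=O(p_k)$ and $\log n_k=O(\sqrt{p_k})$. If $(l_1-\mu_{np})/\sigma_{np}$ is tight along this sequence, then (T) holds.
\end{theorem}

\subsection{Consequences and examples}\label{conseq}

Take $p\le n$ and $p\to\infty$.

\paragraph{The range of the tail condition} Under (T), we have $\E(x^4;|x|\le t)=o(\log t)$. So (T) implies (TW) whenever $\log n=O(p^{1/3})$. This range is optimal: along any sequence for which $p^{-1/3}\log n$ is unbounded, some law satisfies (T) and not (TW) (see \textbf{A3}). By Theorem~\ref{ThNec}, (T) is necessary and sufficient for $n=\lfloor p^a\rfloor$ with any $a\ge1$, and also for $n=\lfloor\exp(p^{a})\rfloor$ with $0<a\le1/3$.

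\paragraph{Arbitrary windows} Let $N(p)\ge p$ be any integer-valued function. Then (TW) holds along all sequences with $p\le n\le N(p)$ if and only if (T) holds and $\theta_{N(p),p}\to0$. Indeed, $\theta_{np}$ is nondecreasing in $n$, and Theorem~\ref{ThNec} applies to $n=p$.

\paragraph{Two examples} A standardized Student variable with more than four degrees of freedom satisfies (TW) for all shapes. If $\P(|x|>t)\sim c/(t^4\log t)$, as in an example of \citet{dy}, then (TW) holds if and only if $\log\log n=o(p^{1/3})$.

\subsection{Conclusions and Organization}

For a user of the Tracy-Widom approximation, a finite fourth moment is enough for it to be asymptotically correct, whatever the shape of the data, and no weaker assumption is enough for all shapes. One point is left open. Along a single sequence, we prove the necessity of (T) only under the growth conditions of Theorem~\ref{ThNec}. This restriction plays no role in Theorem~\ref{ThMain} or in the statement about windows.

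Section 2 sets up the comparison with the Gaussian case. Section 3 explains what has to be changed in the existing arguments and states the two estimates we need. Section 4 treats truncated entries, and Section 5 removes the truncation. The appendices contain background material, the moment computations, and the proofs of the negative results.

\section{Outline of the comparison method}

From now on $p\to\infty$. The theorems are proved for $n\ge p$. In Sections 2 to 4 we only assume $n\ge p/2$, which will allow us to delete a few rows later. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for large $p$. The constant may depend on the law of $x$ and on parameters declared fixed, but never on $n$ or $p$. An event has \emph{overwhelming probability} if its complement has probability $O(p^{-D})$ for every fixed $D$.

We work with $sX^TX$, and use the notation
\[
s=(np)^{-1/2},\quad \phi=\sqrt{p/n},\quad E_+=s\mu_{np}=\phi^{-1}+2+\phi,\quad \varsigma=s\sigma_{np}=(1+\phi)^{4/3}p^{-2/3}\;.
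\]
Note that $ps=\phi\le\sqrt2$, $ns^2=1/p$, $s\phi=1/n$ and $n\phi^2=p$. The following parameters are used throughout:
\[
\eps=10^{-3},\qquad q=p^{-1/20},\qquad K=p^{1/3}\log p,\qquad \gamma=p^{-1/3+\eps},\qquad \eta=p^{-2/3-2\eps}\;.
\]

\subsection{Truncated entries}

Call a random vector $y\in\mathbb R^p$ \emph{admissible} if its coordinates are i.i.d.\ with mean $0$ and variance $s$, and their absolute moments $M_r$ satisfy
\begin{equation}\label{adm}
M_3\lesssim s^{3/2},\qquad M_4\le Ks^2,\qquad M_r\lesssim s^2q^{r-4}\ \text{ for each fixed } r\ge5\;.
\end{equation}
Its excess kurtosis is $\kappa=M_4/s^2-3$, so $|\kappa|\le K$. A Gaussian vector with covariance $s\,\id$ is admissible. The core of the paper is the following statement.

\begin{proposition}\label{PropTW}
Let $y_1,\dots,y_n$ be i.i.d.\ and admissible, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $H=\sum_\nu y_\nu y_\nu^T$. Put $E_\kappa=(1+\kappa s)E_+$. Then, for every fixed $J$,
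\[
\left(\frac{\lambda_j-E_\kappa}{\varsigma}\right)_{j\le J}\law(\fa_j)_{j\le J}\;.
\]
\end{proposition}

In other words, the data behave at the edge like Gaussian data whose variance has been multiplied by $1+\kappa s$. On the scale of the fluctuations, this moves the edge by
\begin{equation}\label{shift}
(E_\kappa-E_+)/\varsigma=(1+\phi)^{2/3}\kappa\,p^{-1/3}\;.
\end{equation}

\subsection{A smooth counting function}

For a real symmetric matrix $V$, let $\cN_V(E)$ be the number of eigenvalues greater than $E$. We approximate it by
\[
S_E(V)=\tr\Theta\left(\frac{V-E}{\eta}\right),\qquad
\Theta(t)=\frac12+\frac{2\arctan t-\arctan(t/2)}{\pi}\;.
\]
The function $\Theta$ increases from $0$ to $1$, and $|\Theta(t)-\mathbf 1_{t>0}|\lesssim|t|^{-3}$.

Let $G(z)=(V-z)^{-1}$. We have $\arctan((\lambda-E)/\eta)=\pi/2+\im\log(\lambda-E-\ii\eta)$ and $\det(V+yy^T-z)=(1+y^TG(z)y)\det(V-z)$. Hence
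\begin{equation}\label{rankone}
S_E(V+yy^T)-S_E(V)=\frac2\pi\im\log\bigl(1+y^TG(E+\ii\eta)y\bigr)-\frac1\pi\im\log\bigl(1+y^TG(E+2\ii\eta)y\bigr)\;.
\end{equation}
The logarithms are principal. This follows by continuity along $V+tyy^T$, $0\le t\le1$, since $\im y^TGy>0$ for $y\ne0$. So a row of $X$ affects $S_E$ only through two quadratic forms, and we can replace the rows by Gaussian ones, one at a time.

\section{Further Remarks and Agenda}

\subsection{Remarks on earlier proofs}

Comparing smoothed counting functions is the method of \citet{eyy}, and exchanging whole rows is the version of it used by \citet{py}. Treating the rare large entries as a perturbation of low rank follows \citet{ly} and \citet{dy}. A displacement of the edge by the fourth cumulant was found for sparse matrices of proportional dimensions by \citet{hls}.

These arguments rest on a local Marchenko-Pastur law, and the versions used there are not available to us. They have errors and exceptional probabilities that are powers of the dimensions, and they involve union bounds over all $n$ rows. Here $n$ may exceed any function of $p$, and the entries have only four moments.

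We prove the bounds we need by adding the rows one at a time, while moving the spectral parameter so that the resolvent is nearly a martingale. At the macroscopic scale this is the original approach of \citet{mp}. The use of characteristics and stopping times for local laws comes from work on Dyson Brownian motion, such as \citet{sw} and \citet{ah}. In our setting the point is that every error made in one step carries a factor $1/n$, so that the sum of the errors depends on $p$ alone.

\subsection{The two estimates}

For a complex symmetric $p\times p$ matrix $A$, put $\xi_A=\xi_A(y)=y^TAy-s\tr A$. For $\sqrt{K/p}\le\psi\le q^2$, call $A$ \emph{$\psi$-regular} if
\[
\max_{i,j}|A_{ij}|\lesssim1,\qquad \|A\|_{\HS}\lesssim p\psi,\qquad \max_i\|Ae_i\|^2\lesssim p\psi\;.
\]
The first estimate is proved in \textbf{A2}.

\begin{lemma}\label{LemQ}
Let $y$ be admissible, and let $A,B,C$ be deterministic and symmetric.
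\begin{enumerate}
\item[(a)] $n\,\E\xi_A\xi_B=p^{-1}\left(2\tr AB+\kappa\sum_iA_{ii}B_{ii}\right)$.
\item[(b)] If $A$ is $\psi$-regular, then $n\,\E|\xi_A|^2\lesssim p\psi^2$, and $n\,\E|\xi_A|^r\lesssim p\psi^r+q^{2r-4}$ for each fixed integer $r\ge3$.
\item[(c)] If $A,B,C$ are $\psi$-regular, then $n\,|\E\xi_A\xi_B\xi_C-8s^3\tr ABC|\lesssim q^2+\psi+K\psi^2$.
\end{enumerate}
\end{lemma}

The second estimate controls the resolvent near the edge.

\begin{proposition}\label{PropG}
Let $y_1,\dots,y_n$ be independent and admissible, with the same constants in (\ref{adm}) but possibly different laws. Put $H_k=\sum_{\nu\le k}y_\nu y_\nu^T$. With overwhelming probability, the following holds for $k=n-1$ and $k=n$. For every real symmetric $V$ with $\|V-H_k\|\le\gamma^2$ and every $z$ outside its spectrum with $|z-E_+|\le\gamma^2$, the matrix $G=(V-z)^{-1}$ satisfies
\[
\max_{i,j}\left|G_{ij}+\frac{\delta_{ij}}{1+\phi}\right|\lesssim\Lambda q,\qquad
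\max_i\|Ge_i\|^2\lesssim\frac{\Lambda^2q}{\gamma^2},\qquad
\|G\|_{\HS}^2\lesssim\frac{\Lambda^2p}{\gamma}\;,
\]
where $\Lambda=1+\gamma^2\|G\|$.
\end{proposition}

We mostly use this when $\|G\|\le1/\eta$ and $0\le\im z\le2\eta$. Then $\Lambda\lesssim p^{4\eps}$. Put $q_1=p^{4\eps}q$ and $\psi_1=p^{-1/3+5\eps}$. Since $\im\tr G=\im z\,\|G\|_{\HS}^2$, we get
\begin{equation}\label{use}
G_{ij}=-\frac{\delta_{ij}}{1+\phi}+O(q_1),\qquad G\text{ is $\psi_1$-regular},\qquad p^{-1}\im\tr G\lesssim\psi_1\;.
\end{equation}

\section{Truncated case: study of asymptotics}

We prove Proposition~\ref{PropG} in Section~\ref{flow} and Proposition~\ref{PropTW} in Section~\ref{swap}.

\subsection{Uniform bounds on the resolvent}\label{flow}

\paragraph{Preliminaries} Define
\[
w=-1+(1+\ii)\gamma,\quad b=1-\phi w,\quad m=w/b,\quad z_k=-1/m+ksb,\quad h_k=\im z_k\;.
\]
Direct computation gives $b=(1+\phi m)^{-1}$, $|b|^2\im m=\gamma$, $m=-(1+\phi)^{-1}+O(\gamma)$, and
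\[
h_k=\gamma\left(|w|^{-2}-k/n\right),\qquad z_n=E_+-(1+w)^2/w\;.
\]
So $|z_n-E_+|\lesssim\gamma^2$, and $h_k$ decreases from $h_0\asymp\gamma$ to $h_n\asymp\gamma^2$, in equal steps $\gamma/n=o(h_n)$. We will repeatedly use
\begin{equation}\label{sums}
\frac1n\sum_{k=1}^n\frac1{h_k}\lesssim\frac{\log p}{\gamma},\qquad
\frac1n\sum_{k=1}^n\frac1{h_k^2}\lesssim\frac1{\gamma^3},\qquad
p\gamma^3=p^{3\eps},\qquad K\gamma=p^\eps\log p\;.
\end{equation}

Let $G_k=(H_k-z_k)^{-1}$ and $g_k=p^{-1}\tr G_k$, so that $G_0=m\,\id$. We will show that, with overwhelming probability, for all $k\le n$,
\begin{equation}\label{goal}
|g_k-m|\le\frac{p^{2\eps}}{ph_k}\qquad\text{and}\qquad\max_{i,j}|(G_k)_{ij}-m\delta_{ij}|\le q\;.
\end{equation}
The first bound is $O(p^{-\eps}\gamma)$. Let $\tau$ be the first $k$ at which (\ref{goal}) fails, with $\tau=\infty$ if there is none.

\subsubsection{Adding one row}

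Let $k<\min(\tau,n)$, and let $\E_k$ and $\P_k$ be conditional on $y_1,\dots,y_k$. Write $y=y_{k+1}$, $h=h_{k+1}$, and
\[
R=(H_k-z_{k+1})^{-1},\qquad\rho=p^{-1}\tr R,\qquad\beta=(1+\phi\rho)^{-1},\qquad\xi=\xi_R(y)\;.
\]
The identity $\|G_ke_i\|^2=\im(G_k)_{ii}/h_k$ and (\ref{goal}) give $\|G_ke_i\|^2\lesssim q/h$ and $\|G_k\|_{\HS}^2\lesssim p\gamma/h$. Since $R-G_k=sbRG_k$ and $s\|R\|\le s/h\to0$, it follows that
\begin{equation}\label{Rb}
\|Re_i\|^2\lesssim q/h,\qquad\|R\|_{\HS}^2\lesssim p\gamma/h,\qquad|R_{ij}-m\delta_{ij}|\lesssim q,\qquad|\rho-g_k|\lesssim s\gamma/h\;.
\end{equation}
In particular $|\rho-m|\lesssim p^{2\eps}/(ph)\lesssim p^{-\eps}\gamma$, and $R$ is $\psi_0$-regular with $\psi_0=p^{-1/3}\log p$. By Lemma~\ref{LemQ}(b), and Markov's inequality with a large $r$,
\begin{equation}\label{xib}
\E_k|\xi|^2\lesssim\phi^2\psi_0^2,\quad n\E_k|\xi|^3\lesssim\log^3p,\quad n\E_k|\xi|^4\lesssim1,\quad n\P_k(|\xi|>1/10)\lesssim p^{-D}\;.
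\end{equation}

The effect of the new row is the rank one matrix
\[
\Gamma=R-G_{k+1}=\frac{Ryy^TR}{1+y^TRy}\;.
\]
Since $h\|Ry\|^2=\im y^TRy$, we have $|\tr\Gamma|\le\|\Gamma\|=h^{-1}\im y^TRy/|1+y^TRy|\le1/h$. Also $1+y^TRy=\beta^{-1}+\xi$, and $|\beta^{-1}|\ge2/5$ for large $p$. Distinguishing the cases $|\xi|\le1/10$ and $|\xi|>1/10$, we obtain
\begin{equation}\label{Gb}
|\Gamma_{ij}|\lesssim|(Ry)_i(Ry)_j|+h^{-1}\mathbf 1_{|\xi|>1/10},\qquad|\tr\Gamma|\lesssim(\gamma+|\xi|)/h\;.
\end{equation}

We have the exact identities $\Gamma=\beta Ryy^TR-\beta\xi\Gamma$, $R-G_k=sbR^2-s^2b^2R^2G_k$ and $s(b-\beta)=b\beta(\rho-m)/n$. Together they give
\begin{equation}\label{step}
G_{k+1}-G_k=\frac{b\beta}{n}(\rho-m)R^2+\beta\,\E_k(\xi\Gamma)-s^2b^2R^2G_k-(\Gamma-\E_k\Gamma)\;.
\end{equation}

\subsubsection{The entries}

By (\ref{Rb}), $\sum_l|R_{il}|^4\lesssim1+q^3/h$. Since $h\lesssim\gamma$, we have $Kh^2\lesssim q^2$ and $Kqh\lesssim1$. Rosenthal's inequality (\textbf{A1}) therefore gives
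\[
\E_k|(Ry)_i|^4\lesssim(sq/h)^2+Ks^2(1+q^3/h)\lesssim(sq/h)^2\;.
\]
Using $sq/h\le q^2$, it also gives, for fixed $r\ge3$,
\[
n\E_k|(Ry)_i|^{2r}\lesssim n(sq/h)^r+nps^2q^{2r-4}\lesssim pq^{2r-4}\;.
\]
With (\ref{xib}) and (\ref{Gb}), we deduce
\begin{equation}\label{Gm}
\E_k|\Gamma_{ij}|^2\lesssim(sq/h)^2,\qquad n\E_k|\Gamma_{ij}|^r\lesssim pq^{2r-4}\;.
\end{equation}

The $(i,j)$ entries of the first three terms of (\ref{step}) are at most a constant times
\[
\frac{p^{2\eps}q}{nph^2},\qquad\phi\psi_0\,\frac{sq}h=\frac{\psi_0q}{nh},\qquad\frac{q}{nph^2}\;,
\]
where we used Cauchy-Schwarz for the second. By (\ref{sums}), their sum over $k$ is $O(qp^{-\eps}\log^2p)$.

The last term of (\ref{step}), summed up to time $\tau$, is a martingale. By (\ref{Gm}) and (\ref{sums}), the predictable quadratic variation of each of its entries is $O(q^2p^{-3\eps})$. By \textbf{A1}, the maximum over time of this entry has $L^r$ norm
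\[
O\left(qp^{-3\eps/2}+(pq^{-4})^{1/r}q^2\right)=O(qp^{-\eps})
\]
for every large fixed $r$. We apply Markov's inequality and take a union bound over the $p^2$ entries. With overwhelming probability, the second inequality of (\ref{goal}) then holds for all $k\le\min(\tau,n)$.

\subsubsection{The trace}

Put $\chi=\xi_{R^2}(y)$, so that $\tr\Gamma=\beta s\tr R^2+\beta\chi-\beta\xi\tr\Gamma$. Lemma~\ref{LemQ}(a) and (\ref{Rb}) give
\[
n|\E_k\xi\chi|\lesssim\frac\gamma{h^2}+\frac{K\gamma}h,\qquad
n\E_k|\chi|^2\lesssim\frac\gamma{h^3}+\frac{Kq\gamma}{h^2}\;.
\]
By (\ref{xib}) and (\ref{Gb}),
\[
n\E_k|\xi^2\tr\Gamma|\lesssim\frac{p^\eps\log^2p}{h},\qquad n\E_k|\xi\tr\Gamma|^2\lesssim\frac1{h^2}\;.
\]
Therefore
\begin{equation}\label{trb}
n|\E_k(\xi\tr\Gamma)|\lesssim\frac\gamma{h^2}+\frac{p^\eps\log^2p}h,\qquad
n\E_k|\tr\Gamma-\E_k\tr\Gamma|^2\lesssim\frac\gamma{h^3}\;.
\end{equation}

We take the normalized trace of (\ref{step}), and replace $\rho-m$ by $g_k-m$ using (\ref{Rb}). This gives
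\[
g_{k+1}-g_k=c_k(g_k-m)+f_k+d_k,\qquad c_k=\frac{b\beta\tr R^2}{np},\qquad d_k=-\frac{\tr\Gamma-\E_k\tr\Gamma}p\;,
\]
where $np\,h|f_k|\lesssim\gamma/h+p^\eps\log^2p$. By (\ref{sums}), $\sum_kh_{k+1}|f_k|\lesssim p^{\eps-1}\log^2p$.

The martingale differences $h_{k+1}d_k$ are bounded by $2/p$. By (\ref{trb}), their conditional variances add up to $O(p^{-2}\log p)$. By \textbf{A1}, all their partial sums are at most $p^{\eps-1}$, with overwhelming probability. Since $1/h_k$ is increasing, summation by parts yields, for $k\le\min(\tau,n)$,
\begin{equation}\label{pregron}
|g_k-m|\le\frac{L}{h_k}+\sum_{j<k}|c_j|\,|g_j-m|,\qquad L=Cp^{\eps-1}\log^2p\;.
\end{equation}

The exact size of $c_j$ matters here. We have $p^{-1}|\tr R^2|\le\im\rho/h$, and both $\im\rho/\im m$ and $|\beta/b|$ are $1+O(p^{-\eps})$. Thus
\[
|c_j|\le(1+Cp^{-\eps})\frac{|b|^2\im m}{nh_{j+1}}=(1+Cp^{-\eps})\left(\frac{h_j}{h_{j+1}}-1\right)\;.
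\]
It follows that $\sum_j|c_j|\lesssim\log p$ and, by Bernoulli's inequality,
\[
\prod_{j<i<k}(1+|c_i|)\le(h_j/h_k)^{1+Cp^{-\eps}}\lesssim h_j/h_k\;.
\]
The discrete Gronwall inequality applied to (\ref{pregron}) now gives
\[
|g_k-m|\le\frac L{h_k}+\sum_{j<k}|c_j|\frac L{h_j}\prod_{j<i<k}(1+|c_i|)\lesssim\frac{p^\eps\log^3p}{ph_k}\;.
\]
So the first inequality of (\ref{goal}) also holds for all $k\le\min(\tau,n)$. Hence $\tau=\infty$ with overwhelming probability.

\subsubsection{Proof of Proposition~\ref{PropG}}

For $k\in\{n-1,n\}$ we have $h_k\asymp\gamma^2$ and $|z_k-E_+|\lesssim\gamma^2$. By (\ref{goal}), $\|G_ke_i\|^2\lesssim q/\gamma^2$ and $\|G_k\|_{\HS}^2\lesssim p/\gamma$. Now $G-G_k=G\Delta G_k$, where $\Delta=H_k-z_k-V+z$ has norm $O(\gamma^2)$. Hence $\|Gv\|\lesssim\Lambda\|G_kv\|$ for every vector $v$, and
\[
|G_{ij}-(G_k)_{ij}|\le\|Ge_i\|\,\|\Delta\|\,\|G_ke_j\|\lesssim\Lambda q\;.
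\]
The three bounds follow.

\subsection{Convergence in law}\label{swap}

Let $v_1,\dots,v_n$ be independent Gaussian vectors with covariance $s\,\id$, independent of the $y_\nu$. Put $y'_\nu=(1+\kappa s)^{1/2}v_\nu$ and $H'=\sum_\nu y'_\nu y'^T_\nu$. By Theorem~\ref{ThG}, the conclusion of Proposition~\ref{PropTW} holds for $H'$.

By \textbf{A0}, $\|\sum_\nu v_\nu v_\nu^T\|\lesssim1/\phi$ with overwhelming probability. On this event, replacing $y'_\nu$ by $v_\nu$ in any partial sum changes it by $O(Ks/\phi)=O(K/p)=o(\gamma^2)$ in norm. So Proposition~\ref{PropG} applies to sums that contain some of the $y'_\nu$.

Fix real numbers $t_1,\dots,t_J$, and put $E_j=E_\kappa+t_j\varsigma$. Then $|E_j-E_+|=o(\gamma^2)$. Fix a bounded smooth function $F$ on $\mathbb R^J$ with bounded derivatives, and let $\Phi(V)=F(S_{E_1}(V),\dots,S_{E_J}(V))$.

\subsubsection{Exchanging one row}

We claim that
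\begin{equation}\label{comp}
\E\Phi(H)-\E\Phi(H')\to0\;.
\end{equation}
For a given $\nu$, let $y=y_\nu$, $y'=y'_\nu$, $v=v_\nu$, and
\[
V=\sum_{\mu<\nu}y_\mu y_\mu^T+\sum_{\mu>\nu}y'_\mu y'^T_\mu,\qquad
\Delta_\nu=\E\left(\Phi(V+yy^T)-\Phi(V+y'y'^T)\mid V\right)\;.
\]
The left side of (\ref{comp}) is $\sum_\nu\E\Delta_\nu$. It is enough to show, uniformly in $\nu$, that $n|\Delta_\nu|\lesssim p^3$ for every $V$, and that $n|\Delta_\nu|=o(1)$ on an event of overwhelming probability. Expectations below are conditional on $V$.

\paragraph{A bound for every $V$} By (\ref{rankone}), the second derivative of $t\mapsto\Phi(V+tyy^T)$ is $O(\|y\|^4/\eta^2)$. Its first derivative at $0$ is $y^TAy$, for a matrix $A$ that depends only on $V$ and has norm $O(1/\eta)$. The covariances of $y$ and $y'$ differ by $\kappa s^2\id$, and $\E\|y\|^4+\E\|y'\|^4\lesssim p/n$. So $n|\Delta_\nu|\lesssim K/\eta+p/\eta^2\lesssim p^3$.

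\paragraph{A bound for typical $V$} Let $G^a$ range over the resolvents of $V$ at the $2J$ points $E_j+\ii\eta$, $E_j+2\ii\eta$. With overwhelming probability they all satisfy (\ref{use}), and we assume this. Put
\[
b_a=(1+s\tr G^a)^{-1},\qquad u_a(y)=b_a\xi_{G^a}(y),\qquad\omega_{ai}=b_aG^a_{ii}\;.
\]
By (\ref{use}), $b_a=1+\phi+O(q_1)$ and $|\im b_a|\lesssim\psi_1$. Since $\im G^a_{ii}\ge0$, we get
\begin{equation}\label{omega}
\omega_{ai}=-1+O(q_1),\qquad p^{-1}\sum_i|\im\omega_{ai}|\lesssim\psi_1\;.
\end{equation}

We have $1+y^TG^ay=(1+u_a)/b_a$. When $\max_a|u_a|\le1/2$, (\ref{rankone}) therefore expresses $\Phi(V+yy^T)$ as a smooth function of the variables $\im\log(1+u_a)$, with bounded derivatives. Its Taylor polynomial of degree three in $u=(u_a)$ has the form
\[
P(u)=P(0)+\sum_a\alpha_a\im\left(u_a-u_a^2/2\right)+\sum_{a,a'}\alpha_{aa'}\im u_a\im u_{a'}+P_3(u)\;.
\]
Here $P_3$ is a homogeneous cubic in the real and imaginary parts of the $u_a$, and all coefficients are bounded and depend only on $V$. Since $F$ is bounded, the inequality
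\[
|\Phi(V+yy^T)-P(u(y))|\lesssim\max_a|u_a(y)|^4
\]
is valid for all $y$, including those with $\max_a|u_a|>1/2$.

The real and imaginary parts of $u_a$ are of the form $\xi_A$ with $A$ real and $\psi_1$-regular, so Lemma~\ref{LemQ} applies to them. For the Gaussian row,
\begin{equation}\label{uprime}
u_a(y')=(1+\kappa s)\,u_a(v)+\frac\kappa{np}\sum_i\omega_{ai}\;.
\end{equation}
We use Lemma~\ref{LemQ}(b), together with $|\kappa|s+|\kappa|/n\lesssim K/p\le\psi_1^2$. The Taylor remainders for $y$ and $y'$ then contribute $O(p\psi_1^4+q^4)$ to $n\Delta_\nu$. In the monomials of degree two and three, replacing $u(y')$ by $u(v)$ costs $O(K\psi_1^2)$. By Lemma~\ref{LemQ}(c), applied to $y$ and to $v$, the cubic $P_3$ contributes $O(q^2+\psi_1+K\psi_1^2)$.

For the remaining terms, Lemma~\ref{LemQ}(a) and (\ref{uprime}) give
\begin{align*}
n\Delta_\nu={}&-\sum_a\alpha_a\,\frac\kappa p\sum_i\im\left(\omega_{ai}+\omega_{ai}^2/2\right)+\sum_{a,a'}\alpha_{aa'}\,\frac\kappa p\sum_i\im\omega_{ai}\im\omega_{a'i}\\
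&+O\left(p\psi_1^4+q^2+\psi_1+K\psi_1^2\right)\;.
\end{align*}
Now $\im(\omega+\omega^2/2)=(1+\re\omega)\im\omega$, and $1+\re\omega_{ai}=O(q_1)$. This cancellation is the reason for the choice of the variance of $y'$. By (\ref{omega}), both sums are $O(Kq_1\psi_1)=O(p^{9\eps-1/20}\log p)$. All the terms tend to $0$, and (\ref{comp}) is proved.

\subsubsection{Proof of Proposition~\ref{PropTW}}

Fix $\delta>0$, let $\ell=\delta\varsigma$, and let $V$ be $H$ or $H'$. We apply Proposition~\ref{PropG} at $z=E_j+\ii\ell$, where $\Lambda\lesssim p^{2\eps}$. With overwhelming probability, the eigenvalues $\lambda$ of $V$ satisfy
\[
\sum_{|\lambda-E_j|\ge\ell}\frac{\eta^3}{|\lambda-E_j|^3}\le\frac{2\eta^3}\ell\,\|(V-z)^{-1}\|_{\HS}^2\lesssim p^{-3\eps}\;.
\]
Hence $\cN_V(E_j+\ell)-o(1)\le S_{E_j}(V)\le\cN_V(E_j-\ell)+o(1)$.

Choose $F(s_1,\dots,s_J)=\prod_jf(s_j-j+1)$, where $f$ is smooth, takes values in $[0,1]$, equals $1$ on $(-\infty,1/3]$ and vanishes on $[2/3,\infty)$. Then
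\[
\P\left(\lambda_j(V)\le E_j-\ell,\ j\le J\right)-o(1)\le\E\Phi(V)\le\P\left(\lambda_j(V)\le E_j+\ell,\ j\le J\right)+o(1)\;.
\]
Since $\delta$ and the $t_j$ are arbitrary, (\ref{comp}) transfers the convergence in law from $H'$ to $H$.

\section{General case}

We now take $n\ge p$. The elementary consequences of (T) that we use are collected in \textbf{A3}.

\subsection{Proof of Theorem~\ref{ThShift}(i)}

\paragraph{Standardization} Call an entry of $X$ \emph{large} if its absolute value exceeds $t_0=q(np)^{1/4}$. Let $\bar x$ and $\bar\sigma^2$ be the mean and variance of $x$ given $|x|\le t_0$. Let $X'$ be the matrix with entries $(X_{\nu i}-\bar x)/\bar\sigma$. By Weyl's inequality and \textbf{A3},
\[
\left|\sqrt{l_j(X)}-\bar\sigma\sqrt{l_j(X')}\right|\le|\bar x|\sqrt{np}\lesssim q^{-3}p^{-1/2},\qquad|\bar\sigma-1|\sqrt n\lesssim q^{-2}p^{-1/2}\;.
\]
Both bounds are $o(p^{-1/6})$, whereas $\sigma_{np}/\sqrt{\mu_{np}}\asymp p^{-1/6}$. So it suffices to prove the result for $X'$.

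\paragraph{The rows without large entries} The expected number of large entries is $O(q^{-4})=O(p^{1/5})$. The expected number of rows with two of them is $O(q^{-8}/n)=o(1)$. By (T), $np\,\P(|x|>(np)^{1/4}/4)\to0$. So, with probability tending to $1$, there are $r\le p^{1/4}$ large entries, they lie in distinct rows, and they are at most $(np)^{1/4}/4$ in absolute value.

We condition on this event, on the set of these $r$ rows and on the values of the large entries, but not on their columns. All estimates below are uniform in the conditioning. For the rest of this proof, $s$, $\phi$, $E_+$ and $\varsigma$ are defined with $n-r$ in place of $n$. This is harmless, since $\mu_{np}-\mu_{n-r,p}=O(r)=o(\sigma_{np})$ and $\sigma_{n-r,p}/\sigma_{np}\to1$. Write
\[
sX'^TX'=H+BB^T\;,
\]
where $H$ is the contribution of the $n-r$ rows without large entries, and $B$ is $p\times r$.

By \textbf{A3}, these $n-r$ rows, multiplied by $\sqrt s$, are i.i.d.\ and admissible, with $\kappa=\theta_{np}\,p^{1/3}+O(\log p)$. Moreover $\phi\,\theta_{np}\lesssim p^{1/6}n^{-1/2}\log n\to0$. So the right side of (\ref{shift}) is $\theta_{np}+o(1)$, and Proposition~\ref{PropTW} gives the desired limit for $H$.

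\paragraph{The rows with a large entry} Let $E=E_\kappa+t\varsigma$, where $t$ is fixed and is not an atom of any $\fa_j$. It remains to prove that
\begin{equation}\label{samecount}
\P\left(\cN_{H+BB^T}(E)=\cN_H(E)\right)\to1\;.
\end{equation}
Since $\eta=o(\varsigma)$ and $\fa_j\to-\infty$, Proposition~\ref{PropTW} shows that $H$ has no eigenvalue within $\eta$ of $E$, with probability tending to $1$. By Proposition~\ref{PropG}, we may then assume that the real matrix $G=(H-E)^{-1}$ satisfies (\ref{use}).

We resample each large entry from the law of the other entries, and write $B=Y+UD$. The columns of $Y$ are independent and admissible. The columns of $U$ are $e_{i_1},\dots,e_{i_r}$, with independent uniform indices. The matrices $H$, $Y$ and $U$ are independent, and $D$ is diagonal with $\|D\|\le1/2$.

Given $H$, each entry of the three $r\times r$ matrices
\[
Y^TGY-(s\tr G)\,\id,\qquad U^TGY,\qquad U^TGU-\diag(G_{i_\alpha i_\alpha})
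\]
has second moment $O(\psi_1^2)$. For the diagonal of the first matrix this is Lemma~\ref{LemQ}(b). For all other entries the second moment is $O(\|G\|_{\HS}^2/p^2)$. Since $r\psi_1\to0$, the three matrices tend to $0$ in norm, in probability. By (\ref{use}),
\[
\id+B^TGB=\frac{\id-D^2}{1+\phi}+o_{\P}(1)\;.
\]
This matrix is positive definite with probability tending to $1$. Finally, the two Schur complements of
\[
\begin{pmatrix}H-E&B\\B^T&-\id\end{pmatrix}
\]
are $H+BB^T-E$ and $-(\id+B^TGB)$. Counting the positive eigenvalues of the block matrix in these two ways gives (\ref{samecount}), and part (i) is proved.

\subsection{End of the proofs}

Theorem~\ref{ThShift}(ii) is proved in \textbf{A4} and Theorem~\ref{ThNec} in \textbf{A5}. The last assertion of Theorem~\ref{ThShift} follows from (i) and (ii), by passing to subsequences along which $\theta_{np}$ has a limit in $[0,\infty]$.

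We turn to Theorem~\ref{ThMain}. If $\E x^4<\infty$, then (T) holds and $\theta_{np}\to0$ whenever $\min(n,p)\to\infty$, so (TW) holds. Suppose now that $\E x^4=\infty$. If (T) fails, Theorem~\ref{ThNec} shows that tightness fails along $n=p$. If (T) holds, we choose $n=n(p)\ge p$ so large that $\theta_{np}\ge p$, and apply Theorem~\ref{ThShift}(ii).

\section{Appendices}

\subsection*{A0: The Gaussian case}

Theorem~\ref{ThG}, with our centering and scaling, is also the case $\beta=1$ of Theorem 1.4 in \citet{rrv}. There the $-\fa_j$ are identified with the eigenvalues of the stochastic Airy operator, and it is shown in Section 3 that $\fa_j\to-\infty$ almost surely. \citet{imj} and \citet{nek} replace the larger dimension by its value minus one. This changes $\mu_{np}$ by $O(1)=o(\sigma_{np})$, and does not affect the limit.

We also use the following bound \citep[Theorem II.13]{ds}. An $n\times p$ standard Gaussian matrix has norm greater than $\sqrt n+\sqrt p+t$ with probability at most $e^{-t^2/2}$. We apply it with $t=\sqrt n$.

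\subsection*{A1: Two moment inequalities}

\begin{fact}[Burkholder-Rosenthal; \citealp{pinelis}, Theorem 4.1]
If $(d_k)$ are martingale differences with values in a Hilbert space and $r\ge2$, then
\[
\E\max_k\Big\|\sum_{j\le k}d_j\Big\|^r\le C_r\,\E\Big(\sum_j\E_{j-1}\|d_j\|^2\Big)^{r/2}+C_r\sum_j\E\|d_j\|^r\;.
\]
\end{fact}
For independent summands this is Rosenthal's inequality.

\begin{fact}[Decoupling; \citealp{vershynin}, Theorem 6.1.1]
Let $y$ have independent centered coordinates, and let $\tilde y$ be an independent copy. If $A$ is a real matrix with zero diagonal and $r\ge1$, then $\E|y^TAy|^r\le4^r\,\E|y^TA\tilde y|^r$.
\end{fact}

\subsection*{A2: Proof of Lemma~\ref{LemQ}}

Part (a) is obtained by expanding the product and using $ns^2=1/p$. Taking $B=\bar A$ and using $K\le p\psi^2$ gives the first claim of (b).

Let $r\ge3$. We treat the diagonal part of $\xi_A$ by Rosenthal's inequality. For the off-diagonal part we decouple, and apply Rosenthal's inequality first in $y$ and then in $\tilde y$. The result is a standard bound \citep[compare][]{glz}:
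\[
\E|\xi_A|^r\lesssim(Ks^2p)^{r/2}+pM_{2r}+(s\|A\|_{\HS})^r+M_r\sum_j\left(s\|Ae_j\|^2\right)^{r/2}+M_r^2\sum_{i,j}|A_{ij}|^r\;.
\]
We multiply by $n$. The first and third terms become $O(n\phi^r\psi^r)=O(p\psi^r)$, and the second becomes $O(q^{2r-4})$. Put $L_r=pM_r/s$. Since $s\|Ae_j\|^2\lesssim\psi$ and $\|A\|_{\HS}^2\lesssim p^2\psi^2$, the last two terms become
\[
O\left(L_r\psi^{r/2+1}+L_r^2\psi^2/p\right)\;.
\]
By (\ref{adm}), $L_3\lesssim p^{1/2}$, $L_4\lesssim K\le p\psi$, and $L_r\lesssim q^{r-4}$ for $r\ge5$. So the last display is $O(p\psi^r)$ for $r=3,4$. For $r\ge5$ it is $O(q^{2r-4})$, because $\psi\le q^2$. This proves (b).

For (c), let $\kappa_j$ be the $j$-th cumulant of a coordinate of $y$. The expectation $\E\xi_A\xi_B\xi_C$ is the joint cumulant of the three forms. It is a sum over the partitions of the six indices that have no singleton and connect the three matrices. The pairings give $8s^3\tr ABC$. Up to permutations of $A,B,C$ and numerical factors, the other terms are
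\[
\kappa_4s\sum_{i,j}A_{ii}B_{ij}C_{ij},\qquad\kappa_3^2\sum_{i,j}A_{ii}B_{ij}C_{jj},\qquad\kappa_3^2\sum_{i,j}A_{ij}B_{ij}C_{ij},\qquad\kappa_6\sum_iA_{ii}B_{ii}C_{ii}\;.
\]
After multiplication by $n$, the first is $O(nKs^3p^2\psi^2)=O(K\psi^2)$. The next two are $O(ns^3p\|B\|_{\HS})=O(\psi)$. The last is $O(npM_6)=O(q^2)$.

\subsection*{A3: Consequences of the tail condition}

Assume (T), and let $m_4(t)=\E(x^4;|x|\le t)$. Integrating the tail gives $\E|x|^3<\infty$, $m_4(t)=o(\log t)$ and, for $t'\ge t\ge1$,
\[
\E(|x|^j;|x|>t)\lesssim t^{j-4}\ \ (0\le j\le2),\qquad\E(|x|^r;|x|\le t)\lesssim t^{r-4}\ \ (r\ge5),
\]
\[
m_4(t')-m_4(t)\lesssim1+\log(t'/t)\;.
\]
For large $t$, the mean and variance of $x$ given $|x|\le t$ therefore satisfy $|\bar x|\lesssim t^{-3}$ and $|\bar\sigma-1|\lesssim t^{-2}$.

Let $\tilde x$ have the law of $(x-\bar x)/\bar\sigma$ given $|x|\le t$. Then $\E|\tilde x|^3\lesssim1$, $\E\tilde x^4=m_4(t)+O(1)$, and $\E|\tilde x|^r\lesssim t^{r-4}$ for $r\ge5$. So a vector of independent copies of $\sqrt s\,\tilde x$ is admissible, with $\kappa=m_4(t)+O(1)$, provided that $t\lesssim q(np)^{1/4}$ and $m_4(t)\lesssim p^{1/3}$.

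We now justify the optimality claim of Section~\ref{conseq}. If $p^{-1/3}\log n$ is unbounded, pass to a subsequence along which $n_kp_k$ increases and $\delta_k=p_k^{1/3}/\log(n_kp_k)\le1$ decreases to $0$. Choose a continuous nonincreasing function $\delta\le1$, tending to $0$, with $\delta((n_kp_k)^{1/4})=\delta_k$. There is a symmetric law of variance $1$ with $\P(|x|>t)=\delta(t)t^{-4}$ for $t\ge2$. It satisfies (T), and $m_4(t)\ge4\delta(t)\log(t/2)-1$. So $\liminf\theta_{n_kp_k}\ge1$, and (TW) fails by Theorem~\ref{ThShift}.

\subsection*{A4: Proof of Theorem~\ref{ThShift}(ii)}

The idea is to truncate at a level that moves the edge by a large constant, and to show that the discarded part does not pull $l_1$ down with probability more than one half.

Fix $A>0$, and let $t_1=\inf\{t:m_4(t)\ge Ap^{1/3}\}$. By \textbf{A3} and $\theta_{np}\to\infty$, we have $m_4(t_1)=Ap^{1/3}+O(1)$, $\log t_1\gtrsim p^{1/3}$ and $t_1\le q(np)^{1/4}$. In particular $\phi\to0$.

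Write $x=(1-I)x^-+Ix^+$. Here $I$ is Bernoulli with mean $\P(|x|>t_1)$, the variables $x^-$ and $x^+$ have the laws of $x$ given $|x|\le t_1$ and $|x|>t_1$, and the three are independent. Put $\tilde x=(x^--\bar x)/\bar\sigma$ and $\zeta=I((x^+)^2-1)\ge0$. Doing this independently for each entry, we obtain a matrix $\tilde X$ and an array $(\zeta_{\nu i})$ independent of it. By Proposition~\ref{PropTW} and (\ref{shift}),
\begin{equation}\label{tildeTW}
(l_1(\tilde X)-\mu_{np})/\sigma_{np}\law\fa_1+A\;.
\end{equation}

By \textbf{A3}, $\E(x-\tilde x)^2\lesssim t_1^{-2}$. Since $x^2-\zeta=(1-I)(x^-)^2+I$, we also have
\[
\E(x^2-\zeta-\tilde x^2)^2\lesssim t_1^{-4}(1+m_4(t_1))\lesssim t_1^{-2}\;.
\]
Each entry of
\[
X^TX-\tilde X^T\tilde X-\diag\Big(\sum_\nu(\zeta_{\nu i}-\E\zeta)\Big)
\]
is thus a sum of $n$ independent centered terms of variance $O(t_1^{-2})$. The expected squared Hilbert-Schmidt norm of this matrix is $O(np^2t_1^{-2})=o(\sigma_{np}^2)$.

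Let $M=\sqrt n\,p^{1/4}$ and $\zeta'=\min(\zeta,M)$. Then $n\E(\zeta-\zeta')\lesssim n/M=o(\sigma_{np})$. Let $u$ be a unit eigenvector of $\tilde X^T\tilde X$ for its largest eigenvalue, chosen as a function of $\tilde X$. Testing $X^TX$ on $u$ gives
\[
l_1(X)\ge l_1(\tilde X)+Z-o_{\P}(\sigma_{np}),\qquad Z=\sum_{\nu,i}u_i^2(\zeta'_{\nu i}-\E\zeta')\;.
\]
By \textbf{A3}, $\E\zeta'^4\lesssim M^2$. Since $\sqrt M=(np)^{1/4}p^{-1/8}$, we also have, for large $p$,
\[
\var\zeta'\ge\tfrac12\left(m_4(\sqrt M)-m_4(t_1)\right)-1\ge\tfrac12(\theta_{np}-A)p^{1/3}-O(\log p)\ge p^{1/3}\;.
\]
Given $\tilde X$, the Lyapunov ratio of $Z$ is therefore at most a constant times
\[
\frac{nM^2\sum_iu_i^8}{(np^{1/3}\sum_iu_i^4)^2}\le p^{-1/6}\;.
\]
So $\P(Z\ge0\mid\tilde X)\to1/2$, uniformly in $\tilde X$. With (\ref{tildeTW}), this gives
\[
\liminf\P(l_1>\mu_{np}+t\sigma_{np})\ge\tfrac12\,\P(\fa_1+A>t+1)\;.
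\]
We conclude by letting $A\to\infty$.

\subsection*{A5: Proof of Theorem~\ref{ThNec}}

Let $U=x^2$ and $\ell(t)=\E(U-t)_+\le1$. We may assume that $\ell(t)>0$ for all $t$, since otherwise (T) is trivial. Since $\mu_{np}\le n+3\sqrt{np}$ and $\sigma_{np}=o(\sqrt{np})$, tightness implies $\P(l_1\ge n+4\sqrt{np})\to0$.

Say that the index $k$ \emph{fits} $t$ if $\sqrt{n_kp_k}\le t$ and $n_k\ell(t)\le t$. In that case, let $U_1,\dots,U_n$ be the squared entries of one column, and put $S=\sum_\nu\min(U_\nu,t)$. Then $\E S\ge n-t$, and we claim that
\[
\P(S\ge\E S-t)\ge1/20\;.
\]
If $\var S\le t^2/2$, this follows from Chebyshev's inequality. Otherwise $Z=S-\E S$ satisfies $\E Z^4\le3(\E Z^2)^2+t^2\E Z^2\le5(\E Z^2)^2$. H\"older's inequality then gives $(\E|Z|)^2\ge\E Z^2/5$, so that $\P(Z>0)\ge(\E|Z|/2)^2/\E Z^2\ge1/20$.

The events $\{S\ge n-2t\}$ and $\{\max_\nu U_\nu>7t\}$ are increasing in the $U_\nu$. By Harris's inequality, they occur together with probability at least $\P(\max_\nu U_\nu>7t)/20$. When they do, $\sum_\nu U_\nu\ge n+4t\ge n+4\sqrt{np}$. The $p$ columns are independent, and $l_1$ is at least the squared norm of each. It follows that
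\begin{equation}\label{fits}
n_kp_k\,\P(U>7t)\to0\quad\text{as }k\to\infty,\text{ uniformly over the $t$ that $k$ fits.}
\end{equation}

Given a large $t$, let $k+1$ be the first index that does not fit $t$. Then $k$ fits $t$, and $k\to\infty$ as $t\to\infty$. By the assumptions on the sequence, either $n_kp_k\gtrsim t^2$, or $n_k\gtrsim t/\ell(t)\ge t$. In the second case $p_k\gtrsim\log^2n_k\gtrsim\log^2t$. So (\ref{fits}) gives
\[
\P(U>7t)=o\left(\frac1{t^2}+\frac{\ell(t)}{t\log^2t}\right)\;.
\]
We integrate from $t$ to $\infty$, using that $\ell$ is nonincreasing, and get $\ell(7t)=o(1/t+\ell(t))$. The locally bounded function $f(t)=t\ell(t)$ thus satisfies $f(7t)=o(1+f(t))$, which forces $f(t)\to0$. Since $t^2\P(U>2t)\le f(t)$, condition (T) follows.

\end{document}
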